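# Loop models with full $U(n)$ symmetry, and the spectrum and orbifold of the $PSU(n)$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $PSU(n)$ loop model is built from $U(n)$ spins, but its states all have zero $U(1)$ charge. Roux, Jacobsen, Ribault and Saleur gave two formulas for its spectrum, without proving that they agree. They also conjectured an orbifold relation with the $O(n)$ model, and asked whether some generalization has full $U(n)$ symmetry.

We construct such a generalization. It has three heights, and its loop weight $N$ obeys $n=N-2/N$. Every irreducible representation of $U(n)$ occurs in its spectrum, and there are exactly $n^2$ currents. More generally, for any graph with one edge carrying $U(n)$ spins, we compute the spectrum both as a character formula and as a manifestly positive count of link patterns and tableaux.

For the $PSU(n)$ model, this proves the conjectured branching rules and the agreement of the two formulas. We also prove that the $O(n)$ lattice model is the $\mathbb Z_2$ orbifold of the $PSU(n)$ lattice model, at any size and in any genus.

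## 1 Introduction

#### The $PSU(n)$ model and its spectrum

According to [1], a chain of alternating fundamental and antifundamental $U(n)$ spins has a critical limit with the spectrum

$$
\mathcal S^{PSU(n)}=\bigoplus_{s\in\mathbb N^*}\mathcal R_{\langle1,s\rangle}\otimes[\,]\ \oplus\bigoplus_{r\in\mathbb N^*}\bigoplus_{s\in\frac1r\mathbb Z}\mathcal W_{(r,s)}\otimes\Omega_{(r,s)} .\tag{1.1}
$$

Here $\mathcal R_{\langle1,s\rangle}$ is a degenerate conformal module, and $\Omega_{(r,s)}$ is a representation of $U(n)$. The module $\mathcal W_{(r,s)}$ corresponds to a field $V_{(r,s)}$ with $2r$ legs and dimensions $(\Delta_{(r,s)},\Delta_{(r,-s)})$, where $\Delta_{(r,s)}=p_{(r,s)}^2-p_{(1,1)}^2$ and $p_{(r,s)}=\frac12(\beta r-\beta^{-1}s)$.

Three problems were left open in [1].

1. No generalization with full $U(n)$ symmetry was found. The $U(n)$-invariant models of [6, 7] do not provide one, because the critical points identified there have a larger symmetry, $SU(n+1)$ or $O(2n)$.
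2. The two formulas for $\Omega_{(r,s)}$ were compared only in examples. The positivity of the first was checked for $r\le6$. The second assumes that certain branching coefficients are independent of the chain's length, which is still a conjecture in the recent thesis [2].
3. The $O(n)$ CFT was conjectured to be a $\mathbb Z_2$ orbifold of the $PSU(n)$ CFT. The action of $\mathbb Z_2$ and the twisted sector were not constructed, and the lattice question was left unanswered.

#### Results

We solve these three problems on the lattice. We view the $PSU(n)$ model as a height model on a graph with a single edge, and allow that edge to belong to a larger graph. Our main result is the spectrum (4.1) for any such graph, with multiplicities given by the two formulas (4.2) and (4.3).

If the graph is a triangle, we obtain a model with full $U(n)$ symmetry (Section 4.4). If it is a single edge, we obtain a proof of the formulas of [1], and a complete list of the representations that occur in each $\Omega_{(r,s)}$ (Section 4.5). The orbifold is constructed in Section 5.

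The lattice statements are proved. Their translation into CFT uses one input that we do not prove: the standard identification (3.5) of the critical limits of Temperley–Lieb modules, on which (1.1) also rests.

#### Earlier work

Height models on graphs are due to Pasquier [8], with dilute versions in [9]. The method of splitting a periodic chain into modules generated by lowest-weight vectors is due to Jones [10], and was recently developed for lattice models in [11, 12]. For loop models, the multiplicity spaces were described as cyclically traceless tensors by Read and Saleur [5], see also [4]. Section 4.1 adapts this known method to non-integer $n$. Twisted characters and tableaux were brought into the subject in [3, 1]. Section 5 uses Kramers–Wannier gauging, in the spirit of the lattice orbifolds of [13].

The new elements are the $U(n)$ model and its spectrum, the positive rule (4.3) with its proof, and the exact orbifold by complex conjugation.

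## 2 Representations of diagram algebras

### 2.1 The group $U(n)$ and link patterns

Irreducible representations of $U(n)$ are labelled by pairs of Young diagrams $\lambda\bar\mu$. We write $p=|\lambda|$ and $q=|\mu|$. For $n\notin\mathbb Z$, these representations are objects of the Deligne category [14], and their characters are universal characters.

Consider a row of sites of type $\uparrow$ (carrying $[1]$), of type $\downarrow$ (carrying $\overline{[1]}$), or neutral (carrying the trivial representation $[\,]$). A *link pattern* is a set of arcs, each joining an $\uparrow$ site to a $\downarrow$ site. Arcs may cross, but may not share a site. The remaining $\uparrow$ and $\downarrow$ sites are called defects.

For $n\notin\mathbb Z$, and for large integer $n$, the multiplicity space of $\lambda\bar\mu$ in the row is the walled Brauer module

$$
\mathbb C\{\text{link patterns with }p\text{ numbered }\uparrow\text{ and }q\text{ numbered }\downarrow\text{ defects}\}\otimes_{S_p\times S_q}(\lambda\otimes\mu),\tag{2.1}
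$$

where $\lambda,\mu$ also denote Specht modules. We use two known facts.

- The module (2.1) has a symmetric bilinear form such that reflecting a diagram gives its transpose. This form is non-degenerate for $n\notin\mathbb Z$, because the walled Brauer algebra is then semisimple [15].
- The eigenvalues of a $p$-cycle in $\lambda$ are $e^{2\pi i\,\mathrm{ind}(T)/p}$, where $T$ runs over the standard tableaux of shape $\lambda$ [16]. The major index $\mathrm{ind}(T)$ is the sum of the entries $k$ such that $k+1$ lies in a lower row.

### 2.2 Annular modules

Let $N=\mathfrak q+\mathfrak q^{-1}$, and define the Chebyshev polynomials by $\tilde T_d(z+z^{-1})=z^d+z^{-d}$.

An *annular module* is a sequence of spaces $(M_\ell)_{\ell\in\mathbb N}$ with an action of the non-crossing diagrams on a cylinder, where contractible loops have weight $N$. These diagrams are generated by cups $M_{\ell-2}\to M_\ell$, caps $M_\ell\to M_{\ell-2}$, and the translations $u^{\pm1}$ by one site.

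We need the following modules.

- For $r\in\frac12\mathbb N^*$ and $s\in\mathbb Q/2\mathbb Z$, the module $W_{(r,s)}$ is freely generated by a vector of length $2r$ that is killed by all caps and has $u=e^{i\pi s}$.
- The module $W_\nu$ is freely generated by a vector $v$ of length $0$ on which a non-contractible loop acts as $\nu$.
- The module $\overline W_\pm$ is the quotient of $W_{\pm N}$ by the relation $(1\mp u)\cup v=0$, where $\cup$ is a cup.

Assume that $\mathfrak q$ is not a root of unity. Then $W_{(r,s)}$ and $\overline W_\pm$ are irreducible, and $W_\nu$ is irreducible unless $\nu=\pm\tilde T_k(N)$ for some $k\ge1$ [17, 18]. Moreover,

$$
\overline W_+=W_N/W_{(1,1)},\qquad \overline W_-=W_{-N}/W_{(1,0)} .\tag{2.2}
$$

## 3 Spin chains and loop models with $U(n)$ symmetry

### 3.1 Spin chains

#### Spaces of states

Let $\Gamma$ be a finite connected graph without loops or multiple edges. Its vertices $a\in I$ are called heights, and one edge $\{0,1\}$ is marked. We set $V_{01}=[1]$ and $V_{10}=\overline{[1]}$. We set $V_{ab}=[\,]$ for all other edges, and $V_{ab}=0$ if $a,b$ are not adjacent. The chain of length $\ell$ is

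$$
M_\ell=\bigoplus_{a_0,\dots,a_{\ell-1}}V_{a_0a_1}\otimes V_{a_1a_2}\otimes\cdots\otimes V_{a_{\ell-1}a_0},\qquad M_0=\mathbb C^I .\tag{3.1}
$$

The heights live on *faces*, which are the intervals between consecutive sites.

A *$(p,q)$-pattern* is a closed path on $\Gamma$, together with a link pattern on its sites that has $p$ defects $\uparrow$ and $q$ defects $\downarrow$. The multiplicity space $M^{\lambda\bar\mu}_\ell$ of $\lambda\bar\mu$ in $M_\ell$ is the sum over closed paths of the modules (2.1).

#### Interactions

Define the twisted adjacency matrix $A(g)_{ab}=\operatorname{Tr}_{V_{ab}}g$, and let $A=A(1)$. Choose an eigenvector

$$
AS=NS,\qquad S_a\neq0\ \text{ for all }a,\tag{3.2}
$$

together with square roots $\sqrt{S_a}$. Diagrams act as follows.

- A cup replaces a face of height $a$ with the sum over neighbours $b$ of $\sqrt{S_b}/\sqrt{S_a}$ times the backtrack $a\to b\to a$. On the marked edge, the two new sites are joined by an arc.
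- A cap is the transpose of a cup.
- The translation $u$ is the cyclic shift, so that $u^\ell=1$ on $M_\ell$.

The weights of the two turns of a zigzag cancel. A contractible loop in a face of height $a$ gives $\sum_bA_{ab}S_b/S_a=N$. So $M$ is an annular module, and the diagrams commute with $U(n)$. A non-contractible loop acts on $M_0$ as $A$.

In the dilute chain, a site may also be vacant, with equal heights on its two sides. Its space of states is the sum of the $M_\ell$ over all subsets of occupied sites, and diagrams act after vacancies are erased. Any decomposition of $M$ therefore also applies to the dilute chain.

#### Two examples

If $\Gamma$ is a single edge, then $S=(1,1)$ and $N=n$. This is the $PSU(n)$ model. The states with $a_0=0$ form the completely packed chain of [1]. The dilute chain is also that of [1], except that the empty state comes in two copies, of heights $0$ and $1$. On a torus we obtain twice the sum over orientable loop configurations, which is the normalization that corresponds to (1.1).

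We call the triangle $\Gamma=\{0,1,2\}$ the **$U(n)$ model**. In this case

$$
A=\begin{pmatrix}0&n&1\\ n&0&1\\ 1&1&0\end{pmatrix},\qquad S=\Big(1,1,\frac2N\Big),\qquad \boxed{\,n=N-\frac2N\,}\ .\tag{3.3}
$$

The other two eigenvalues of $A$ are $-n$ and $-2/N$.

### 3.2 Loop models and critical limit

Let the transfer matrix of the honeycomb $O(N)$ loop model act on the dilute chain. The result is a model of heights on the hexagons, whose domain walls are non-intersecting loops. Each wall has a weight $x$ per monomer, and a factor $\sqrt{S_b}/\sqrt{S_a}$ wherever it turns back in time, with $b$ the height inside the turn. Walls between the heights $0$ and $1$ carry a $U(n)$ index.

In a simply connected domain with fixed boundary height, we can sum over heights and indices starting from the innermost loops. By (3.2), each loop receives the weight $N$. The loops are thus exactly those of the $O(N)$ model, whose critical lines are [20]

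$$
x^{-1}=\sqrt{2\pm\sqrt{2-N}},\qquad N=-2\cos\pi\beta^2,\qquad c=13-6\beta^2-6\beta^{-2}.\tag{3.4}
$$

For the $U(n)$ model, all weights are non-negative when $0\le n\le1$ and $\sqrt2\le N\le2$. In this range, the existence of macroscopic loops on the dilute line is a theorem [21].

On the critical lines, the dilute standard modules are identified with the following sums of conformal modules [19, 3, 4]:

$$
\begin{aligned}
W_{(r,s)}&\to\bigoplus_{k\in\mathbb Z}\mathcal W_{(r,s+2k)},& W_\nu&\to\bigoplus_{k\in\mathbb Z}\mathcal V_{P_\nu+k/\beta},\\
\overline W_+&\to\bigoplus_{s\in2\mathbb N+1}\mathcal R_{\langle1,s\rangle},& \overline W_-&\to\bigoplus_{s\in2\mathbb N^*}\mathcal R_{\langle1,s\rangle}.
\end{aligned}\tag{3.5}
$$

Here $\nu=2\cos2\pi\beta P_\nu$, and $\mathcal V_P$ is a diagonal module of dimension $P^2-p_{(1,1)}^2$. This identification does not involve $\Gamma$ or $U(n)$.

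## 4 Spectrum

Let $\delta_\Gamma=1$ if $\Gamma$ is bipartite, and $\delta_\Gamma=0$ otherwise. We call the parameters *generic* if:

- $n\notin\mathbb Z$, and $\mathfrak q$ is not a root of unity;
- $A$ is diagonalizable, and its eigenvalues are $N$ (once), $-N$ ($\delta_\Gamma$ times), and a list $\Sigma$ of numbers that are not of the form $\pm\tilde T_k(N)$ with $k\geq1$.

For the $PSU(n)$ model, this means $n\notin\mathbb Z\cup2\cos(\pi\mathbb Q)$. For the $U(n)$ model, it holds in particular for every transcendental $N$.

In Sections 4.1–4.3 we prove that, for generic parameters,

$$
\boxed{\,M=\Big(\overline W_+\oplus\delta_\Gamma\overline W_-\oplus\bigoplus_{\nu\in\Sigma}W_\nu\Big)\otimes[\,]\ \oplus\bigoplus_{r\in\frac12\mathbb N^*}\ \bigoplus_{s\in\frac1r\mathbb Z/2\mathbb Z}W_{(r,s)}\otimes\Theta_{(r,s)}\,}\tag{4.1}
$$

where $\Theta_{(r,s)}=\bigoplus c^{\lambda\bar\mu}_{(r,s)}\lambda\bar\mu$ is a representation of $U(n)$ that depends on neither $n$ nor the length of the chain. Its character is

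$$
\chi_{\Theta_{(r,s)}}(g)=\delta_{r,1}\big(\delta_{s\in2\mathbb Z+1}+\delta_\Gamma\,\delta_{s\in2\mathbb Z}\big)+\frac1{2r}\sum_{j=0}^{2r-1}e^{i\pi js}\operatorname{tr}\tilde T_{2r\wedge j}\Big(A\big(g^{\frac{2r}{2r\wedge j}}\big)\Big),\tag{4.2}
$$

where $\wedge$ is the greatest common divisor and $\operatorname{tr}$ is the trace over heights.

To state the second formula, choose a neighbour $\pi(a)$ of each height $a$. We take $\pi(0)=1$ and $\pi(1)=0$, and otherwise any neighbour that is closer to the marked edge. A face of a pattern is *removable* if:

- it is the middle of a backtrack $a\to\pi(a)\to a$, and
- in the case $a\in\{0,1\}$, the two sites next to it are joined by an arc.

A pattern is *reduced* if it has no removable face. For $r\ge\frac32$,

$$
\boxed{\,c^{\lambda\bar\mu}_{(r,s)}=\sum_{o}\#\big\{(T,T')\ \big|\ \mathrm{ind}(T)+\mathrm{ind}(T')\equiv rs \bmod m_o\big\}\,}\tag{4.3}
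$$

Here $o$ runs over the translation orbits of reduced $(p,q)$-patterns of length $2r$, and $m_o$ is the order of the stabilizer of such a pattern in $\mathbb Z_{2r}$. The tableaux $T,T'$ are standard, of shapes $\lambda,\mu$.

The remaining cases follow from (4.2). If $b_1$ is the number of independent cycles of $\Gamma$, then $\operatorname{tr}A(g)=0$ and $\frac12\operatorname{tr}\tilde T_2(A(g))=\chi_{[1]\overline{[1]}}(g)+b_1-1$. Therefore

$$
\Theta_{(\frac12,0)}=0,\qquad\Theta_{(1,0)}=[1]\overline{[1]}+(b_1-1+\delta_\Gamma)[\,],\qquad\Theta_{(1,1)}=[1]\overline{[1]}+b_1[\,].\tag{4.4}
$$

Traces of diagrams are continuous in the parameters. So (4.1) also holds as an identity of traces for all $n\in\mathbb C$ in the $PSU(n)$ model, and for all $N\ne0$ in the $U(n)$ model. In these cases it still gives the eigenvalues of any Hamiltonian or transfer matrix on $M^{\lambda\bar\mu}$, with their algebraic multiplicities.

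### 4.1 Decomposition of the space of states

In this subsection we fix $\lambda\bar\mu$ and write $M$ for $M^{\lambda\bar\mu}$. Let $U^{(\ell)}$ be the submodule generated by $M_0,\dots,M_{\ell-1}$. Let $K_\ell\subset M_\ell$ be the joint kernel of the caps. We show by induction that $U^{(\ell)}$ is a direct sum of irreducible modules, each generated at a length smaller than $\ell$.

#### Length zero

The space $M_0$ vanishes unless $\lambda\bar\mu=[\,]$. In that case we diagonalize $A$. An eigenvector with eigenvalue $\nu\in\Sigma$ generates the irreducible module $W_\nu$.

The vector $\cup S=\sum_{a\sim b}\sqrt{S_a}\sqrt{S_b}\,(a,b)$ is invariant under $u$, so $S$ generates $\overline W_+$. If $\Gamma$ is bipartite, changing the sign of $S$ on one of the two classes gives the eigenvector for $-N$. Its image under $\cup$ is odd under $u$, so it generates $\overline W_-$.

These irreducible modules have linearly independent generators, so their sum is direct.

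#### Induction step

Consider the radical of the bilinear form restricted to $U^{(\ell)}$. It is a submodule. It vanishes at all lengths below $\ell$, where $U^{(\ell)}$ coincides with $M$. But a nonzero submodule of $U^{(\ell)}$ contains a copy of one of its irreducible summands, and is therefore nonzero at some length below $\ell$. So the radical is zero.

The space $U^{(\ell)}_\ell$ is spanned by the images of the cups, and its orthogonal complement is $K_\ell$. Hence

$$
M_\ell=U^{(\ell)}_\ell\oplus K_\ell,\qquad K_\ell\simeq M_\ell\Big/\sum_i\operatorname{im}\cup_i ,\tag{4.5}
$$

where $\cup_i$ is the cup that creates the face $i$. Both relations commute with $u$.

Since $u^\ell=1$, the space $K_\ell$ has a basis of eigenvectors of $u$. Each of them generates an irreducible module $W_{(r,s)}$ with $2r=\ell$ and $rs\in\mathbb Z$. By (4.5), the sum of these modules and of $U^{(\ell)}$ is direct, and it equals $U^{(\ell+1)}$.

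This proves (4.1), with

$$
c^{\lambda\bar\mu}_{(r,s)}=\dim\ker\big(u-e^{i\pi s}\big)\big|_{K_{2r}}\in\mathbb N .\tag{4.6}
$$

### 4.2 Twisted traces

We compute the trace of $gu^j$ on both sides of (4.1) at length $\ell$. Let $d=\ell\wedge j$ and $m=\ell/d$.

The trace of $u^j$ on $M^{\lambda\bar\mu}_\ell$ does not depend on $n$, because $u$ permutes patterns without closing loops. We may therefore evaluate the left-hand side at large integer $n$. Only paths of period $d$ contribute, and $u^j$ permutes their tensor factors in $d$ cycles of length $m$. This gives

$$
\operatorname{Tr}_{M_\ell}(gu^j)=\operatorname{tr}A(g^m)^d .\tag{4.7}
$$

On the right-hand side, we use (2.2) to replace $\overline W_\pm$ with $W_{\pm N}$. This replaces $\Theta_{(r,s)}$ with a formal representation $\Theta'_{(r,s)}$, which differs from $\Theta_{(r,s)}$ by the $\delta_{r,1}$ term of (4.2). There are now $|I|$ modules of the type $W_\nu$. Let

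$$
\theta_{2r}(g,j)=\sum_{s\in\frac1r\mathbb Z/2\mathbb Z}e^{i\pi js}\chi_{\Theta'_{(r,s)}}(g).
$$

At length $\ell$, the module $W_{(r,s)}$ has a basis of non-crossing patterns on the annulus with $\frac\ell2-r$ arcs. The same holds for $W_\nu$, with $r=0$. Such a pattern is determined by the set of left ends of its arcs, which is an arbitrary subset of $\frac\ell2-r$ sites.

The pattern is fixed by $u^j$ if and only if this subset has period $d$. This requires $2r=m(d-2i)$ for an integer $i\geq 0$, and there are then $\binom di$ fixed patterns. On each of them, $u^j$ rotates the through-lines by $\frac jd(d-2i)$ steps. Therefore

$$
\operatorname{tr}A(g^m)^d=|I|\binom d{d/2}+\sum_{0\le i<d/2}\binom di\,\theta_{m(d-2i)}\Big(g,\frac jd(d-2i)\Big),\tag{4.8}
$$

where $\binom d{d/2}=0$ for odd $d$. We compare this with the binomial identity

$$
y^d=\binom d{d/2}+\sum_{0\le i<d/2}\binom di\tilde T_{d-2i}(y).
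$$

Since $m$ and $j/d$ are coprime, $m(d-2i)\wedge\frac jd(d-2i)=d-2i$. The term $i=0$ of (4.8) is $\theta_\ell(g,j)$, and the other terms involve smaller lengths. By induction on $\ell$,

$$
\theta_\ell(g,j)=\operatorname{tr}\tilde T_d\big(A(g^m)\big).
$$

This is even in $j$, and inverting the Fourier transform gives (4.2).

### 4.3 Branching rules

#### A basis of reduced patterns

Let $\ell\ge3$. We show that the reduced patterns, with numbered defects, form a basis of the quotient of the space of all such patterns by the images of the cups. The argument is a case of the diamond lemma [22]. Choosing leading terms with the help of a spanning tree is a device from the theory of preprojective algebras, see [23].

Give the edge $\{a,\pi(a)\}$ the degree $|I|-\operatorname{dist}(a,\{0,1\})$, and give all other edges the degree $0$. Among the edges at $a$, the edge $\{a,\pi(a)\}$ then has strictly the largest degree. The degree of a pattern is the sum of the degrees of its steps.

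Applying $\cup_i$ to a pattern yields exactly one term of top degree. That term has a nonzero coefficient, and its face $i$ is removable. Conversely, each pattern $w$ whose face $i$ is removable arises once in this way. So $\operatorname{im}\cup_i$ is spanned by vectors

$$
\rho(w,i)=w+(\text{patterns of lower degree}),
$$

where the lower terms are obtained by replacing the backtrack at $i$ with the other backtracks from the same height.

Two adjacent faces are never both removable. Indeed, this would require $\pi(\pi(a))=a$, which only happens on the marked edge. The site between the two faces would then be joined by arcs to both of its neighbours, and these are distinct because $\ell\geq3$.

Suppose that $w$ has two removable faces $i\ne k$. They involve disjoint pairs of sites, so the two corresponding cups commute. Expanding their product in the two possible orders gives

$$
\rho(w,i)+\sum_{w'}\alpha_{w'}\,\rho(w',i)=\rho(w,k)+\sum_{w''}\alpha_{w''}\,\rho(w'',k),
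$$

where $w'$ and $w''$ have lower degree than $w$.

Now choose one removable face $i(w)$ in each non-reduced pattern $w$. By induction on the degree, the vectors $\rho(w,i(w))$ span $\sum_i\operatorname{im}\cup_i$. Together with the reduced patterns, they form a unitriangular basis of the space of patterns. This proves the claim.

#### Counting eigenvalues

Translations and renumberings of defects preserve the set of reduced patterns. By (4.5), we therefore have an isomorphism of $\mathbb Z_{2r}$-modules

$$
K_{2r}\simeq\mathbb C\{\text{reduced }(p,q)\text{-patterns with numbered defects}\}\otimes_{S_p\times S_q}(\lambda\otimes\mu).
$$

An orbit $o$ contributes the module induced from its stabilizer $\mathbb Z_m$, where $m=m_o$. The generator $u^{2r/m}$ of the stabilizer shifts the $\uparrow$ defects cyclically by $p/m$ steps, and the $\downarrow$ defects by $q/m$ steps. By Section 2.1, its eigenvalues on $\lambda\otimes\mu$ are $e^{2\pi i(\mathrm{ind}(T)+\mathrm{ind}(T'))/m}$.

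By Frobenius reciprocity, the multiplicity of $u=e^{i\pi s}$ in the induced module is the number of these eigenvalues that equal $e^{2\pi irs/m}$. Together with (4.6), this proves (4.3).

### 4.4 The $U(n)$ model

#### Spectrum

For the triangle, (4.1) and (3.5) give

$$
\boxed{\ \mathcal S^{U(n)}=\bigoplus_{s\in2\mathbb N+1}\mathcal R_{\langle1,s\rangle}\ \oplus\bigoplus_{\nu\in\{-n,-2/N\}}\bigoplus_{k\in\mathbb Z}\mathcal V_{P_\nu+k/\beta}\ \oplus\bigoplus_{r\in\frac12\mathbb N^*}\bigoplus_{s\in\frac1r\mathbb Z}\mathcal W_{(r,s)}\otimes\Theta_{(r,s)}\ }\tag{4.9}
$$

where the first two sums are singlets. Let $X$ and $Y$ be the characters of $[1]\overline{[1]}$ and $[1]+\overline{[1]}$. The traces in (4.2) are generated by

$$
\sum_{d\ge1}\frac{t^d}d\operatorname{tr}\tilde T_d(A(g))=-\log\det\big(1-tA(g)+t^2\big)=-\log\big(1-Xt^2-Yt^3-Xt^4+t^6\big).
$$

The first nonzero representations are

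$$
\begin{aligned}
\Theta_{(1,0)}&=[1]\overline{[1]},\\
\Theta_{(1,1)}&=[1]\overline{[1]}+[\,],\\
\Theta_{(\frac32,s)}&=[1]+\overline{[1]},\\
\Theta_{(2,0)}=\Theta_{(2,1)}&=[2]\overline{[2]}+[1^2]\overline{[1^2]}+2\,[1]\overline{[1]}+[\,],\\
\Theta_{(2,\pm\frac12)}&=[2]\overline{[1^2]}+[1^2]\overline{[2]}+2\,[1]\overline{[1]} .
\end{aligned}\tag{4.10}
$$

Let us recover the case $r=2$ from (4.3), with $\pi(2)=0$. There are four orbits of reduced patterns, and none has arcs. The path $0101$ has $m_o=2$ and gives the terms with $p=q=2$. The paths $0102$ and $1012$ have $m_o=1$ and give the two copies of $[1]\overline{[1]}$. The path $1212$ has $m_o=2$ and gives the singlet.

#### Global symmetry

Every irreducible representation of $U(n)$ occurs in (4.9). More precisely, $\lambda\bar\mu\neq[\,]$ first occurs when the number of legs is

$$
2r=p+q+2|p-q| .\tag{4.11}
$$

Indeed, a $(p,q)$-pattern winds $p-q$ times around the triangle. It has at least $|p-q|$ steps on each unmarked edge, and at least $p+q$ steps on the marked edge. For $p\geq q$, the path $(012)^{p-q}(01)^q$ attains this bound, and we reverse it if $p<q$. At the smallest length where $M^{\lambda\bar\mu}$ is nonzero, it coincides with $K_{2r}$. This proves (4.11).

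In particular, $U(n)$ acts faithfully. Its $U(1)$ subgroup measures the winding of the heights.

As in [1], we check that the continuous symmetry is not larger by counting the currents $V_{(1,-1)}$, whose dimensions are $(1,0)$. They transform in $\Theta_{(1,1)}=[1]\overline{[1]}+[\,]$. This is the full adjoint representation of $U(n)$, of dimension $n^2$.

For a general graph, $U(1)$ acts nontrivially if and only if the marked edge lies on a cycle, and (4.4) gives $n^2-1+b_1$ currents. So we obtain a faithful action with exactly $n^2$ currents if and only if $\Gamma$ has a unique cycle and this cycle contains the marked edge. The triangle is the smallest such graph.

### 4.5 The $PSU(n)$ model

#### Agreement of the two formulas

For a single edge, $A(g)^2$ is the scalar $\operatorname{Tr}_{[1]\otimes\overline{[1]}}g$. So $\operatorname{tr}\tilde T_d(A(g))$ vanishes for odd $d$, and $\operatorname{tr}\tilde T_{2d}(A(g))=2\tilde T_d(\operatorname{Tr}_{[1]\otimes\overline{[1]}}g-2)$. Only integer values of $r$ contribute, and (4.2) becomes

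$$
\chi_{\Theta_{(r,s)}}(g)=\delta_{r,1}+\frac1r\sum_{r'=0}^{r-1}e^{2\pi ir's}\,\tilde T_{r\wedge r'}\Big(\operatorname{Tr}_{[1]\otimes\overline{[1]}}g^{\frac r{r\wedge r'}}-2\Big).
$$

This is the first formula of [1] for $\Omega_{(r,s)}$. Hence $\Omega_{(r,s)}=\Theta_{(r,s)}$ has non-negative integer coefficients for all $r$.

Reduced patterns are now those with no arc between neighbouring sites. Their $u$-orbits correspond to the $u^2$-orbits of reduced patterns with $a_0=0$, and a $u^2$-orbit of length $\omega$ has $m_o=r/\omega$. So (4.3) is the second formula of [1]. For $r=1$, both formulas give $[1]\overline{[1]}$. This proves that they always agree.

The derivation in [1] describes the reduced patterns as annihilated by the Temperley–Lieb generators. They are not in general: a cap acts nontrivially on two crossing arcs. The formula is nevertheless correct, because these patterns are a basis of the quotient (4.5).

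#### Independence of the length

Let $\epsilon=(-1)^{a_0}$. Every diagram commutes or anticommutes with $\epsilon$. In particular, $u$ anticommutes with it, while the Jones–Temperley–Lieb algebra $JTL_L(n)$, generated by $u^2$ and the $e_i$, commutes with it.

So $\epsilon$ preserves $K_{2r}$, and exchanges the terms $(r,s)$ and $(r,s+1)$ of (4.1). It also exchanges $\overline W_+$ and $\overline W_-$. The subspace $\epsilon=1$ is therefore isomorphic, as a $JTL_L(n)$-module, to the sum of one term from each pair.

At length $2L$, the subspace $\epsilon=1$ of $M^{\lambda\bar\mu}$ is the walled Brauer module $B^{\lambda\bar\mu}_{L,L}$. For all $L\geq1$ and $n\notin\mathbb Z\cup2\cos(\pi\mathbb Q)$, we conclude that

$$
B^{\lambda\bar\mu}_{L,L}\underset{JTL_L(n)}{=}\delta_{\lambda\bar\mu,[\,]}\,\overline W_+\ \oplus\ \bigoplus_{r=1}^L\ \bigoplus_{s\in\frac1r\mathbb Z/\mathbb Z}c^{\lambda\bar\mu}_{(r,s)}\,W_{(r,s)},\tag{4.12}
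$$

with all modules taken at length $2L$. The coefficients do not depend on $L$, as conjectured in [1, 2].

#### Which representations occur

Let $|\lambda|=|\mu|=k$, and let $E_\lambda\subset\mathbb Z_k$ be the set of major indices modulo $k$ of standard tableaux of shape $\lambda$. Then $\lambda\bar\mu$ occurs in $\Omega_{(r,s)}$ exactly in the following cases:

1. $1\le k<r$ and $r\ge3$, for every $s$;
2. $k=0$ and $r\ge5$, for every $s$;
3. $k=0$ and $r\in\{3,4\}$, for $s\in\mathbb Z$;
4. $k=r$ and $rs\in E_\lambda+E_\mu$.

To see this, number the sites so that $\uparrow_i$ lies between $\downarrow_{i-1}$ and $\downarrow_i$. Say that an arc from $\uparrow_i$ to $\downarrow_{i+h}$ has span $h\in\mathbb Z_r$. A pattern is reduced if no arc has span $0$ or $-1$. For $r\le2$ this forbids all arcs.

In case 1, take arcs of span $1$ starting from $i=1,\dots,r-k$. In case 2, take the spans $(3,1,2,\dots,2)$. Both patterns are reduced and have $m_o=1$, so they contribute to (4.3) for every $s$.

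In case 3, the spans belong to $\{1,\dots,r-2\}$ and their sum is a multiple of $r$. They must then all be equal, so $m_o=r$. In case 4, there is a single orbit, and it has $m_o=r$.

Case 4 is made explicit by Swanson's theorem [24], which states that $E_\lambda=\mathbb Z_k$ except for

$$
\begin{gathered}
E_{[k]}=\{0\},\quad E_{[1^k]}=\{\tbinom k2\},\quad E_{[k-1,1]}=\mathbb Z_k\setminus\{0\},\quad E_{[2,1^{k-2}]}=\mathbb Z_k\setminus\{\tbinom k2\},\\
E_{[2^2]}=\{0,2\},\quad E_{[3^2]}=\{0,1,3,5\},\quad E_{[2^3]}=\{0,2,3,4\}.
\end{gathered}
$$

We have $E_\lambda+E_\mu=\mathbb Z_k$ as soon as $|E_\lambda|+|E_\mu|>k$. So every $s$ is allowed in case 4, unless one of the diagrams is a single row or column, or $\lambda=\mu=[2^2]$.

For instance, $[3]\overline{[21]}$ and its conjugate occur in $\Omega_{(4,0)}$. They are missing from the displayed expression in [1], although their multiplicity $4$ is computed there.

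## 5 Orbifold of the $PSU(n)$ model

The $O(n)$ chain is $M^{O(n)}_\ell=[1]^{\otimes\ell}$. Sections 4.1 and 4.2 apply to it with a single height, $A(g)=\operatorname{Tr}_{[1]}g$ and $\delta_\Gamma=0$, since the Brauer algebra is semisimple for $n\notin\mathbb Z$ [25]. For generic $n$ they give

$$
M^{O(n)}=\overline W_+\oplus\bigoplus_{r,s}W_{(r,s)}\otimes\Lambda_{(r,s)},\tag{5.1}
$$

where $\Lambda_{(r,s)}$ are the $O(n)$ representations of [3].

### 5.1 Hamiltonian formalism

#### Conjugation and the twisted sector

Let $\kappa$ be the linear map that exchanges the standard basis of $[1]$ with the dual basis of $\overline{[1]}$. On the $PSU(n)$ chain, define $C$ by flipping every height $a\to1-a$ and applying $\kappa$ to every spin. Then $C^2=1$ and $CgC=\bar g$. Moreover, $C$ commutes with all diagrams.

The twisted chain $M^C$ is defined by the boundary condition $a_\ell=1-a_0$, with $\kappa$ applied to any spin that is translated across the seam. It is nonzero for odd $\ell$, whereas $M^{PSU(n)}$ is nonzero for even $\ell$.

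In both chains, the height $a=a_0$ determines the path. A basis is therefore given by the states $|a;i_1\dots i_\ell\rangle$, with $a\in\{0,1\}$ and spin indices $i_1,\dots,i_\ell$. In both chains,

$$
C|a;i_1\dots i_\ell\rangle=|1-a;i_1\dots i_\ell\rangle,\qquad u|a;i_1\dots i_\ell\rangle=|1-a;i_\ell i_1\dots i_{\ell-1}\rangle .
$$

Cups and caps away from the seam leave $a$ unchanged, and act on the indices as in the $O(n)$ chain. Let $\sigma$ exchange the two values of $a$, and let $|D|$ count the crossings of the seam by a diagram $D$. We have checked on generators that

$$
M^{PSU(n)}\oplus M^C=M^{O(n)}\otimes\mathbb C^2,\qquad D\mapsto D\otimes\sigma^{|D|},\qquad C=1\otimes\sigma .\tag{5.2}
$$

In terms of diagrams, this identification only forgets the orientations of lines, so it makes sense for any $n\in\mathbb C$. Taking $C$-invariant states, we obtain

$$
\boxed{\ M^{O(n)}=\big(M^{PSU(n)}\oplus M^C\big)^{\mathbb Z_2}\ }\ .\tag{5.3}
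$$

This isomorphism commutes with $O(n)$ and with all diagrams. It therefore intertwines the Hamiltonians and transfer matrices of the dilute chains, at every size and for all couplings.

#### Action on the spectrum

On the subspace $C=-1$, each diagram acquires the sign $(-1)^{|D|}$. This turns $W_{(r,s)}$ into $W_{(r,s+1)}$, and $\overline W_+$ into $\overline W_-$. By (5.1), for generic $n$,

$$
\big(M^{PSU(n)}\oplus M^C\big)_{C=-1}=\overline W_-\oplus\bigoplus_{r,s}W_{(r,s+1)}\otimes\Lambda_{(r,s)} .\tag{5.4}
$$

This fixes the signs that were left free in [1]. In the untwisted sector $r\in\mathbb N^*$, the $C$-even part of $\Omega_{(r,s)}$ is $\Lambda_{(r,s)}$, and the $C$-odd part is $\Lambda_{(r,s+1)}$. Through (3.5), $C$ acts on $\mathcal R_{\langle1,s\rangle}$ as $(-1)^{s+1}$.

The twisted sector consists of the terms $r\in\mathbb N+\frac12$. Its $C$-even states are the $O(n)$ states with an odd number of legs. Its $C$-odd states have half-integer conformal spins, and are removed by the projection.

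### 5.2 Correlation functions in any genus

Consider a lattice whose faces are discs, on a closed connected oriented surface of genus $h$. Its vertices are trivalent, except for marked vertices $v_i$.

At $v_i$ we insert a state $\Phi_i$ of the dilute $O(n)$ chain whose sites are the edges around $v_i$. We assume that its number of occupied sites equals $2r_i$ modulo $2$, with $\sum_i2r_i$ even. Let $\mathcal E$ be the collection of sets of edges whose degree is $2r_i$ modulo $2$ at each $v_i$, and even at all other vertices. The unnormalized $O(n)$ correlation function is

$$
Z^{O(n)}(\Phi)=\sum_{\gamma\in\mathcal E}w(\gamma).
$$

The weight $w(\gamma)$ is the product of $x$ per monomer, $n$ per closed loop, and the contraction of the $\Phi_i$ along the open lines.

A $\mathbb Z_2$ background for the $PSU(n)$ model is a set $\eta\in\mathcal E$ of edges along which the defect $C$ runs. At $v_i$ we insert the $C$-invariant state $\hat\Phi_i=\Phi_i\otimes(|0\rangle+|1\rangle)$, which is twisted if $2r_i$ is odd.

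Given heights $a$ on the faces, let $\partial a$ be the set of edges that separate different heights. The occupied edges are $\gamma=\partial a+\eta$ modulo $2$. In the standard basis, all index contractions are Kronecker deltas, including those across $\eta$. So this configuration has the weight $w(\gamma)$.

The map $a\mapsto\partial a$ is two-to-one onto the set of boundaries. It follows that

$$
Z^{PSU(n)}_\eta(\hat\Phi)=2\sum_{\gamma\in\eta+\operatorname{im}\partial}w(\gamma).
$$

The set $\mathcal E$ splits into $2^{2h}$ classes modulo boundaries. Summing over these classes, we find

$$
\boxed{\ Z^{O(n)}(\Phi)=\frac12\sum_{[\eta]}Z^{PSU(n)}_\eta(\hat\Phi)\ }\ .\tag{5.5}
$$

On a torus without insertions, this is the usual sum over the four twisted boundary conditions. Since (5.3) and (5.5) are exact, they hold in any scaling limit that exists. In this sense they establish the orbifold conjecture of [1], for the correlation functions as well as for the spectrum.

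## 6 Afterword

#### Summary table

| Model | Graph | Loop weight | Modules without legs | Currents | Representations that occur |
|---|---|---|---|---|---|
| $O(n)$ | one vertex with a marked loop | $n$ | $\overline W_+$ | $\frac12n(n-1)$ | all $\lambda$ |
| $PSU(n)$ | one marked edge | $n$ | $\overline W_+,\ \overline W_-$ | $n^2-1$ | $\lambda\bar\mu$ with $\lvert\lambda\rvert=\lvert\mu\rvert$ |
| $U(n)$ | triangle with a marked edge | $N$, with $n=N-\frac2N$ | $\overline W_+,\ W_{-n},\ W_{-2/N}$ | $n^2$ | all $\lambda\bar\mu$ |

#### Further thoughts on the $U(n)$ model

The need for three heights can be seen by shrinking the cycle. A cycle of length $2$ has $V_{01}=[1]+[\,]$, which gives the $PSU(n+1)$ model. A cycle of length $1$ has $V_{00}=[1]+\overline{[1]}$, which gives the $O(2n)$ model. These are the two enlarged symmetries that were met in [6, 7]. From length $3$ onwards, the unmarked edges connect different pairs of heights than the marked edge, and no continuous on-site symmetry can mix them with it.

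The price of full $U(n)$ symmetry is that the loop weight differs from $n$, and that the spectrum contains two towers of non-degenerate diagonal fields. These towers come from the two non-constant functions of the local height. Like all loop models, the $U(n)$ model also has a larger algebra of symmetries of Read–Saleur type [5], which accounts for the reducibility of $\Theta_{(r,s)}$.

We have not determined the indecomposable structure of the chain at non-generic parameters, nor the structure constants of the $U(n)$ CFT. For the latter, the methods of [4] are a natural starting point.
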